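\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\vec{\mathbb{M}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\vol}{\eta^{(N)}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Proof}{\noindent\emph{Proof} --- }
\newcommand{\cqfd}{\hfill$\square$\medskip}

\title{Lorentzian space-times from liquid fiber bundles:\\ sharp growth conditions\\ and the cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\emph{Abstract} --- H\'elein and Vey proposed a variational principle on a 10-dimensional manifold whose critical points are locally frame bundles, and proved that in Euclidean signature the complete ones solve the vacuum Einstein equations. We treat the Lorentzian signature, in all space-time dimensions $n\geq 4$. The field equations are then selected by the growth of a Lagrange multiplier $\mu$ under boosts of rapidity $t$. If $\mu=o(1)$ one gets the vacuum equations. If $\mu=o(e^t)$ one gets the Einstein equations with a cosmological constant, although the action contains none. No fibration is assumed. Conversely, when the space of leaves is Hausdorff, every Einstein metric occurs with a bounded $\mu$, and every metric and metric connection occur with $\mu=O(e^{2t})$. The thresholds and the resulting bound on the cosmological constant are sharp, and the Hausdorff hypothesis cannot be removed from the converse.

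\section{Introduction}

In the theory of F.~H\'elein and D.~Vey \cite{HV} neither the space-time nor its frame bundle is given in advance. The fields are a coframe $\eta$ on a manifold $\cP$, with values in the Poincar\'e algebra, and a conjugate momentum $\varpi$. The dynamical equations produce a foliation of $\cP$, together with a metric and a connection on the local spaces of leaves. These satisfy an Einstein--Cartan system whose sources are divergences, along the leaves, of components of $\varpi$.

The main theorem of that paper \cite[Theorem 6.1]{HV} concerns the Euclidean signature. If $\cP$ is complete, the leaves are compact and Stokes' theorem makes the sources vanish. This argument is not available for the Lorentz group, and three questions are raised in \cite[\S1.1 and \S6.3]{HV}. Which natural hypotheses on $\varpi$ make the sources vanish? Do the sources obey any equation besides their conservation laws? Can they be read as dark energy or dark matter?

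We answer these questions by exploiting the non-compactness of the Lorentz group. A tensor which is not Lorentz invariant has exponentially large components in most strongly boosted frames, so it cannot be the divergence of a field of slower growth. The only source which escapes this argument is a multiple of the metric, that is, a cosmological term.

\subsection{Overview of the paper}

The model was extended by H\'elein \cite{H} to all dimensions and to other Cartan geometries. For non-compact fibers he obtains the cancellation of the sources by assuming that the foliation is a fibration and that, in a trivialization, the first derivatives of the multipliers decay at infinity in each fiber \cite[\S6.5]{H}. To our knowledge this is the best previous result in Lorentzian signature. J.~Pierard de Maujouy \cite{P1,P2} gave an intrinsic account of the cancellation for compact groups and added Dirac fields. He also observed that the space of leaves can be singular even in Euclidean signature, and studied the resulting \emph{generalised frame bundles} in \cite{P3}. A source of the same kind appears in the observer space action of S.~Gielen and D.~Wise \cite{GW}, where it is assumed to vanish.

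In Section \ref{secEq} we rewrite the equations without any trivialization. The free components of $\varpi$ form two tensors $\mu$ and $\nu$, and the Einstein tensor $\mathrm{E}$ and the torsion $T$ are gathered in one tensor $\cE$. In Lorentzian signature it splits as $\cE_0+\cE_1+\cE_2$ according to boost weight. Let $M(z,t)$ be the mean value of $|\mu|$ over the points obtained from $z\in\cP$ by a Lorentz transformation of rapidity at most $t$. In Section \ref{secEst} we show that every complete solution satisfies
\begin{equation}\label{intro1}
|\cE_w(z)|\leq C\,e^{-wt}M(z,t),\qquad w=0,1,2,\quad t\geq 2 .
\end{equation}
This involves no derivative of $\mu$ and no hypothesis on the foliation, whose leaves may be dense. Section \ref{secCons} provides the tools for the converse: over any Hausdorff space-time, with any metric and metric connection, the full system has a solution such that
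\begin{equation}\label{intro2}
|\mu|\leq \frac{1}{n-2}\,|\cE| .
\end{equation}

Our main results, Theorems \ref{theoRigid} and \ref{theoExist}, follow in Section \ref{secMain}. They are summarized in the table below. In each line the growth condition, imposed at all points, implies the equations. Conversely, over a Hausdorff space-time, every solution of the equations is obtained with the first growth rate listed.
\begin{center}
\begin{tabular}{l|p{7.6cm}}
Growth of $M(z,t)$ & Equations on the space-time\\ \hline
$o(1)$ & $T=0$ and $\mathrm{E}=0$\\
$O(1)$, or just $o(e^t)$ & $T=0$ and $\mathrm{E}{^a}_b+\Lambda\delta^a_b=0$, $\Lambda$ constant\\
$O(e^t)$, or just $o(e^{2t})$ & the symmetric trace-free part of $\mathrm{E}$ vanishes, and $T$ has only its trace part and its totally skew part\\
$O(e^{2t})$, or no condition & none
\end{tabular}
\end{center}
In dimension 4 the least possible value of $\sup|\mu|$ for an Einstein metric is exactly $2|\Lambda|$. Theorem \ref{theoGlobal} and Corollary \ref{coroVac} give a global version: a complete coframe solves the vacuum equations if and only if it belongs to a solution for which $\mu$ tends to zero at infinity, or lies in some $L^q$ with $q<\infty$.

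One could hope that the existence theorem holds without the Hausdorff hypothesis as soon as no leaf is relatively compact. Proposition \ref{propCounter} disproves this. We do not classify the non-vacuum solutions whose space of leaves is not Hausdorff. In Section \ref{secGauge} we show that, in the Hausdorff case, $\eta$ determines $\varpi$ up to explicit gauge transformations. Two lemmas on the Lorentz group are proved in the Annex.

\subsection{Summary of notations}

\begin{itemize}
\item Manifolds are Hausdorff and second countable, and all fields are smooth.
\item $\V$ is a real vector space of dimension $n\geq4$, with a metric $\mathsf{h}$ which is either Euclidean or of signature $(-,+,\cdots,+)$, and $(E_0,\cdots,E_{n-1})$ is an orthonormal basis. In \cite{HV}, $n=4$.
\item $\g=so(\V,\mathsf{h})$ has dimension $r$, and $\G$ is the corresponding simply connected group, $Spin(n)$ or $Spin_0(1,n-1)$. The semidirect sum $\p=\V\oplus\g$ has dimension $N=n+r$. Both $\g$ and $\p$ are unimodular.
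\item We use auxiliary Euclidean structures $\langle\cdot,\cdot\rangle$. On $\V$ we take the one for which $(E_a)$ is orthonormal, and on $\g$ we take $\frac12\mathrm{tr}(u^Tu')$. We let $(u_i)$ be an orthonormal basis of $\g$. For any tensor, $|\cdot|^2$ is the sum of the squares of its components.
\item Indices $a,b,c,d,e$ refer to $\V$, indices $i,j,k,l$ to $\g$, and $A,B,C$ to the basis $(E_a,u_i)$ of $\p$, whose structure constants are $c^A_{BC}$. We write $u_iE_b=u^a_{ib}E_a$ and $u_i^{ab}=u^a_{ic}\mathsf{h}^{cb}$.
\item On $\G$, $u_i$ also denotes a left invariant vector field, $\gamma^{(r)}$ is an invariant volume form and $\gamma^{(r-q)}_{j_1\cdots j_q}:=\iota_{u_{j_q}}\cdots\iota_{u_{j_1}}\gamma^{(r)}$.
\item In Lorentzian signature, $\K\simeq Spin(n-1)$ is the stabilizer of $E_0$ and $\g=\mathfrak{k}\oplus\mathfrak{b}$, where $\mathfrak{b}$ is the space of boosts. The basis $(u_i)$ is adapted to this splitting, and $u_*$ is the unit boost with $u_*E_0=E_1$, $u_*E_1=E_0$.
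\item $\mathbb{H}=\G E_0$ is the hyperbolic space of dimension $n-1$. The \emph{rapidity} of $g\in\G$ is $|g|:=\mathrm{dist}(E_0,gE_0)$, and $B_t:=\{g;\ |g|\leq t\}$. The Haar measure is
\[
\int_\G f(g)\,dg=\int_0^\infty\!\!\int_{\K\times\K}f(\kk'e^{su_*}\kk)\,\sinh^{n-2}s\ d\kk'\,d\kk\,ds ,
\]
where $d\kk$ has mass 1. So $B_t$ has measure $v(t):=\int_0^t\sinh^{n-2}s\,ds$.
\end{itemize}

\section{The Hamilton equations}\label{secEq}

In this section the signature is either Euclidean or Lorentzian.

\subsection{The action and its first variation}

Let $\cP$ be a connected manifold of dimension $N$. The fields are a $\p$-valued 1-form $\eta=(\alpha,\omega)$, of rank $N$ everywhere, and a $\p^*$-valued $(N-2)$-form $\varpi$. Let $(\xi_A)$ be the frame dual to $(\eta^A)$, let $\xi_X:=X^A\xi_A$ for $X\in\p$, and let $\vol$ be the exterior product of the $\eta^A$. We use $\vol$ as the volume form of $\cP$. Define coefficients by
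\[
\Omega^A:=d\eta^A+\tfrac12[\eta\wedge\eta]^A=\tfrac12Q{^A}_{BC}\,\eta^B\wedge\eta^C,\qquad
\eta^B\wedge\eta^C\wedge\varpi_A=\varpi{_A}^{BC}\vol ,
\]
and introduce the 1-forms $\varpi^{BC}:=\varpi{_A}^{BC}\eta^A$ and $\omega^{cd}:=u_i^{cd}\omega^i$. The action and the constraint of \cite[\S4]{HV} read
\begin{equation}\label{action}
\int_\cP\varpi_A\wedge\Omega^A=\int_\cP L\,\vol,\quad L:=\tfrac12\varpi{_A}^{BC}Q{^A}_{BC},\qquad\qquad \varpi^{cd}=2\omega^{cd}.
\end{equation}
A \emph{solution} is a critical point for the compactly supported variations which respect the constraint. These are the solutions of the Hamilton--Volterra--De Donder--Weyl (HVDW) equations of \cite{HV}. The free components of $\varpi$ are those of
\[
\mu^{jc}:=\varpi^{jc}\qquad\hbox{and}\qquad\nu^{jk}:=\varpi^{jk}.
\]
We may therefore take $\eta$ and the functions $\mu{_A}^{jc}$, $\nu{_A}^{jk}$ as independent variables, with no constraint.

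Set $f^A_{BC}:=c^A_{BC}-Q{^A}_{BC}$. Denoting Lie derivatives by $\mathcal{L}$, we have
\begin{equation}\label{brackets}
[\xi_B,\xi_C]=f^A_{BC}\xi_A,\qquad \mathcal{L}_{\xi_B}\eta^A=-f^A_{BC}\eta^C,\qquad \mathrm{div}\,\xi_B=Q{^A}_{BA}.
\end{equation}
For a 1-form $\theta$ let $D_B\theta:=\mathcal{L}_{\xi_B}\theta+(\mathrm{div}\,\xi_B)\theta$. This is the Lie derivative of $\theta\otimes\vol$.

\begin{lemm}\label{lemVar}
Vary $\eta$ by $\delta\xi_C=-\beta_C$, where the $\beta_C$ are vector fields with compact support, and keep the functions $\varpi{_A}^{BC}$ fixed. Then the first variation of the action is $\int_\cP\mathcal{R}^C(\beta_C)\vol$, where
\[
\mathcal{R}^C=L\,\eta^C-D_B\varpi^{BC}-\tfrac12f^C_{AB}\varpi^{AB}.
\]
If $\mu=\nu=0$, then $D_C\mathcal{R}^C=0$ for every $\eta$.
\end{lemm}
\Proof We have $\delta\vol=\eta^C(\beta_C)\vol$, and the first relation in (\ref{brackets}) gives
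\[
(\delta Q{^A}_{BC})\,\xi_A=[\xi_B,\beta_C]-[\xi_C,\beta_B]-f^A_{BC}\beta_A .
\]
The formula follows by using $\int\theta([\xi_B,\beta])\vol=-\int(D_B\theta)(\beta)\vol$. If $\mu=\nu=0$, the functions $\varpi{_A}^{BC}$ are constant, so the action is invariant when a diffeomorphism acts on $\eta$ alone. The first variation then vanishes for $\beta_C=[\xi_C,X]$, where $X$ is any vector field with compact support. One more integration by parts gives $D_C\mathcal{R}^C=0$.\cqfd

\subsection{Cartan coframes}

The variations of $\mu$ and $\nu$ give the equations
\begin{equation}\label{horizontal}
Q{^A}_{jB}=0 .
\end{equation}
We call $\eta$ a \emph{Cartan coframe} if (\ref{horizontal}) holds. In that case $[\xi_j,\xi_B]=c^A_{jB}\xi_A$. So the $\xi_j$ define an action of $\g$, whose orbits are the \emph{leaves}, and $\eta$ is locally the lift of a metric and a metric connection on a space of leaves \cite[Lemma 5.1]{HV}. The torsion and the curvature, viewed as functions on $\cP$, are $T{^a}_{cd}:=Q{^a}_{cd}$ and $R{^{ab}}_{cd}:=u_i^{ab}Q{^i}_{cd}$. We set
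\[
\tau_b:=T{^a}_{ba},\quad \mathrm{Ric}{^b}_a:=R{^{bd}}_{ad},\quad \mathrm{S}:=\mathrm{Ric}{^a}_a,\quad \mathrm{E}{^b}_a:=\mathrm{Ric}{^b}_a-\tfrac12\mathrm{S}\delta^b_a .
\]
We say that $\eta$ is \emph{Einstein} if $T=0$ and $\mathrm{E}{^b}_a+\Lambda\delta^b_a=0$ for a constant $\Lambda$, and \emph{vacuum} if moreover $\Lambda=0$.

A Cartan coframe is \emph{vertically complete} if the fields $\xi_u$, $u\in\g$, are complete. It is \emph{complete} if the Riemannian metric $\sum_A(\eta^A)^2$ is complete. The second property, which is the hypothesis of \cite[Theorem 6.1]{HV}, implies the first. The first one holds on the orthonormal frame bundle of any space-time.

By a theorem of Palais \cite{Palais}, an action of a Lie algebra by complete vector fields integrates to an action of the simply connected group. A vertically complete Cartan coframe thus defines a right action $(z,g)\mapsto zg$ of $\G$, whose orbits are the leaves. The map $z\mapsto zg$ pulls $\eta$ back to $\Ad_{g^{-1}}\eta$, and so preserves $\vol$.

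\subsection{A homological form of the equations}

Let $\eta$ be a Cartan coframe and $F$ a finite dimensional $\G$-module. Then $\g$ acts on $\mathcal{C}^\infty(\cP,F)$ by $u\cdot f:=\xi_uf+uf$. We denote by $C_q(F)$ the space of skew-symmetric families $\zeta=(\zeta^{j_1\cdots j_q})$ of such functions, and by $\partial:C_q(F)\to C_{q-1}(F)$ the Chevalley--Eilenberg boundary operator. In degrees 1 and 2,
\begin{equation}\label{boundary}
\partial\zeta=u_j\cdot\zeta^j\qquad\hbox{and}\qquad(\partial\zeta)^k=u_j\cdot\zeta^{jk}+\tfrac12c^k_{ij}\zeta^{ij}.
\end{equation}
We have $\partial^2=0$, and $\partial$ commutes with morphisms of $\g$-modules. If $\eta$ is vertically complete, $\partial$ is an exterior differential. Indeed, for $z\in\cP$, define an $F$-valued form on $\G$ by
\begin{equation}\label{hat}
\widehat\zeta_z(g):=\frac1{q!}\,g\,\zeta^{j_1\cdots j_q}(zg)\,\gamma^{(r-q)}_{j_1\cdots j_q}.\qquad\hbox{Then}\qquad \widehat{(\partial\zeta)}_z=(-1)^{q-1}d\widehat\zeta_z .
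\end{equation}
This can serve as the definition of $\partial$ in all degrees. It agrees with (\ref{boundary}) because $u_j\big(gf(zg)\big)=g\,(u_j\cdot f)(zg)$, $d\gamma^{(r-1)}_j=0$ and $d\gamma^{(r-2)}_{ij}=-c^k_{ij}\gamma^{(r-1)}_k$.

We view a 1-form $\theta=\theta_A\eta^A$ as a function with values in $\p^*$, so that $u_j\cdot\theta=D_j\theta$. Similarly a family of 1-forms $(\theta^c)$ is a function with values in $\mathbb{F}:=\V\otimes\p^*$, and $(u_j\cdot\theta)^c=D_j\theta^c+u^c_{je}\theta^e$. Thus $\mu\in C_1(\mathbb{F})$ and $\nu\in C_2(\p^*)$. Since $[D_j,D_b]=u^a_{jb}D_a$, the operator
\[
D:\mathcal{C}^\infty(\cP,\mathbb{F})\longrightarrow\mathcal{C}^\infty(\cP,\p^*),\qquad D\theta:=D_b\theta^b,
\]
is a morphism of $\g$-modules. Hence $D\partial=\partial D$. Lastly we define $\cE\in C_0(\mathbb{F})$ and $\sigma\in C_1(\p^*)$ by
\begin{equation}\label{defE}
\cE^c:=-2\mathrm{E}{^c}_d\,\alpha^d+\big(T{^c}_{de}-\tau_d\delta^c_e+\tau_e\delta^c_d\big)\omega^{de},\qquad
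\sigma^k:=\mathrm{S}\,\omega^k+Q{^k}_{de}\,\omega^{de}.
\end{equation}
The tensor in parentheses has trace $(2-n)\tau_d$, so it determines $T$. In particular $\eta$ is vacuum if and only if $\cE=0$.

\begin{prop}\label{propEq}
A pair $(\eta,\varpi)$ which satisfies the constraint is a solution if and only if $\eta$ is a Cartan coframe and
\begin{equation}\label{system}
\partial\mu=\cE,\qquad\partial\nu=D\mu+\sigma .
\end{equation}
\end{prop}
\Proof Assume (\ref{horizontal}). Then $L=\mathrm{S}$, $f^A_{de}=-Q{^A}_{de}$ and $\mathrm{div}\,\xi_b=\tau_b$. By (\ref{brackets}), $D_b\omega^{bc}=\mathrm{Ric}{^c}_d\,\alpha^d+\tau_b\,\omega^{bc}$. Lemma \ref{lemVar} therefore gives
\begin{align*}
\mathcal{R}^c&=\mathrm{S}\alpha^c-2D_b\omega^{bc}+T{^c}_{de}\omega^{de}-D_j\mu^{jc}-u^c_{je}\mu^{je}=(\cE-\partial\mu)^c,\\
\mathcal{R}^k&=\mathrm{S}\omega^k+Q{^k}_{de}\omega^{de}+D_b\mu^{kb}-D_j\nu^{jk}-\tfrac12c^k_{ij}\nu^{ij}=(\sigma+D\mu-\partial\nu)^k ,
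\end{align*}
and the result follows.\cqfd

As $\mathcal{L}_{\xi_u}\eta=-[u,\eta]$, the tensor $Q$ satisfies $u\cdot Q=0$ for all $u\in\g$. Both $\cE$ and $\sigma$ are images of $Q$ by equivariant linear maps, with values in $\mathbb{F}$ and $\g\otimes\g^*$ respectively. Hence
\begin{equation}\label{equiv}
u_j\cdot\cE=0,\qquad u_j\cdot\sigma^k=-c^k_{jl}\sigma^l .
\end{equation}
In the vertically complete case this means $\cE(zg)=g^{-1}\cE(z)$ and $\sigma(zg)=g^{-1}\sigma(z)$.

\begin{lemm}\label{lemAlg}
Let $\eta$ be a Cartan coframe.
\begin{enumerate}
\item[(i)] Set $\nu_0^{jk}:=2c{^{jk}}_l\,\sigma^l$, where indices are moved with the Killing form of $\g$. Then $\partial\nu_0=\sigma$.
\item[(ii)] $D\cE=0$.
\item[(iii)] If $\cE=2\Lambda\alpha$ for a function $\Lambda$, then $\Lambda$ is constant, $\eta$ is Einstein and $|\cE|=2\sqrt n\,|\Lambda|$.
\end{enumerate}
\end{lemm}
\Proof (i) This is the Casimir computation behind Whitehead's lemma. The tensor $c_{ijk}$ is totally skew and $c^{kij}c_{lij}=-\delta^k_l$. With (\ref{equiv}) this gives $u_j\cdot\nu_0^{jk}=2\sigma^k$ and $\frac12c^k_{ij}\nu_0^{ij}=-\sigma^k$.

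(ii) For $\mu=\nu=0$ the identity $D_C\mathcal{R}^C=0$ reads $D\cE+\partial\sigma=0$, and $\partial\sigma=0$ by (i).

(iii) By (\ref{defE}), $T=0$ and $\mathrm{E}{^c}_d=-\Lambda\delta^c_d$. Then $D_c\alpha^c=0$ by (\ref{brackets}), so (ii) gives $\xi_c\Lambda=0$. By (\ref{equiv}), $\xi_j\Lambda=0$ as well.\cqfd

\section{Study of the solutions along a leaf}\label{secEst}

From now on the signature is Lorentzian, except in Paragraph \ref{parRiem}.

The \emph{boost weight} of an irreducible tensor module is the largest eigenvalue of $u_*$ on it (compare \cite{CMPP}). A tensor module $F$ is the orthogonal sum of submodules $F_w$, where $F_w$ is the sum of its irreducible submodules of boost weight $w$. We write $y_w$ for the component of $y\in F$ in $F_w$. By Paragraph \ref{parWeights} of the Annex, $\cE=\cE_0+\cE_1+\cE_2$, where
\begin{itemize}
\item $\cE_0$ is a multiple of $\alpha$ and represents the trace of $\mathrm{E}$;
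\item $\cE_1$ represents the skew part of $\mathrm{E}$, the trace of $T$ and the totally skew part of $T$;
\item $\cE_2$ represents the symmetric trace-free part of $\mathrm{E}$ and the remaining part of $T$.
\end{itemize}
For a vertically complete solution we set
\[
M(z,t):=\frac1{v(t)}\int_{B_t}|\mu(zg)|\,dg,\qquad\qquad\lambda(t):=\frac{v(t)}{\int_0^tv(s)\,ds}.
\]
The mean is taken on the group, so it makes sense whatever the shape of the leaf. Note that $\lambda(t)\to n-2$ as $t\to\infty$.

\begin{prop}\label{propEst}
There is a constant $C$, depending only on $n$, such that every vertically complete solution satisfies, for all $z\in\cP$ and $t\geq2$,
\begin{align}
|\cE_w(z)|&\leq C\,e^{-wt}M(z,t),\qquad w=0,1,2,\label{est1}\\
|\cE_0(z)|&\leq\lambda(t)\,M(z,t).\label{est2}
\end{align}
\end{prop}
\Proof \textbf{Step 1} --- Fix $z$ and set $Y^j(g):=g\,\mu^j(zg)\in\mathbb{F}$. By (\ref{system}) and (\ref{equiv}),
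\begin{equation}\label{divergence}
u_jY^j=\cE(z)\qquad\hbox{on }\G .
\end{equation}
Since $\G$ acts trivially on $\mathbb{F}_0$, the projection of $Y(g)$ on $\mathbb{F}_0$ has norm at most $|\mu(zg)|$. Lemma \ref{lemFlux}, applied to this projection, gives (\ref{est2}).

\noindent\textbf{Step 2} --- For the other components we use (\ref{divergence}) only on $B_1$, where $|Y(g)|\leq e^2|\mu(zg)|$. Lemma \ref{lemFlux} with $t=1$ gives
\[
|\cE(z)|\leq C_1\int_{B_1}|\mu(zg)|\,dg,\qquad\forall z\in\cP .
\]
\textbf{Step 3} --- Apply this inequality at the point $zg'$ and integrate over $g'\in B_{t-1}$. As $B_{t-1}B_1\subset B_t$ and the Haar measure is bi-invariant, we obtain
\[
\int_{B_{t-1}}|g'^{-1}\cE(z)|\,dg'\leq C_1v(1)\,v(t)\,M(z,t).
\]
By Lemma \ref{lemWeight} the left hand side is at least $\kappa\,e^{w(t-1)}v(t-1)|\cE_w(z)|$, with $\kappa>0$. The ratio $v(t)/v(t-1)$ is bounded for $t\geq2$, and (\ref{est1}) follows.\cqfd

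\section{Construction of solutions}\label{secCons}

In this section $\eta$ is a vertically complete Cartan coframe, and we assume that the space of leaves $\mathcal{X}:=\cP/\G$ is Hausdorff.

\subsection{The properness lemma}

For a general group action, a Hausdorff quotient does not imply properness. Here it does, because a divergent sequence of Lorentz transformations contracts a null direction, a familiar fact in Lorentzian dynamics \cite{Zeghib}.

\begin{lemm}\label{lemProper}
The action of $\G$ on $\cP$ is proper. Moreover there is a smooth map $U:\cP\to\mathbb{H}$ such that $U(zg)=g^{-1}U(z)$.
\end{lemm}
\Proof \textbf{Step 1} --- If the action is not proper, there are sequences $z_l\to z$ and $z_lg_l\to z'$ with $|g_l|\to\infty$. Choose $X_l\in\V$ with $|X_l|=1$ and $|g_l^{-1}X_l|=e^{-|g_l|}$. We may assume that $X_l\to X$. Let $\Phi^X_s$ be the local flow of $\xi_X$. For $s$ in a small interval and $l$ large,
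\[
\Phi_s^{X_l}(z_l)\longrightarrow\Phi_s^X(z)\qquad\hbox{and}\qquad
\Phi_s^{X_l}(z_l)\,g_l=\Phi_s^{g_l^{-1}X_l}(z_lg_l)\longrightarrow z'.
\]
Since $\mathcal{X}$ is Hausdorff, all the points $\Phi^X_s(z)$ lie in the leaf of $z'$. But this curve is nowhere tangent to the leaves, so it meets uncountably many plaques of a foliation chart. A leaf contains only countably many of them, which is a contradiction.

\noindent\textbf{Step 2} --- The space $\mathcal{X}$ is locally compact, Hausdorff and second countable. So there are non-negative functions $\chi_l\in\mathcal{C}^\infty_c(\cP)$ such that the images in $\mathcal{X}$ of their supports form a locally finite family, and the images of the sets $\{\chi_l>0\}$ cover $\mathcal{X}$. By properness,
\[
\widetilde U(z):=\sum_l\int_\G\chi_l(zg)\,gE_0\,dg
\]
is smooth. It is future timelike and satisfies $\widetilde U(zg)=g^{-1}\widetilde U(z)$. We normalize it to get $U$.\cqfd

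In particular the stabilizers are finite and $\mathcal{X}$ is an orbifold. So the case of a global fibration with compact fibers, envisaged in \cite[\S6.3]{HV}, does not occur for the Lorentz group.

\subsection{Solving the equations along the leaves}

The first assertion below is a leafwise version of a classical feature of hyperbolic space and, more generally, of non-amenable spaces: they carry bounded flows whose divergence is bounded away from zero (see \cite{BW}).

\begin{lemm}\label{lemSolve}
\begin{enumerate}
\item[(i)] There are smooth functions $Z^j$ on $\cP$ such that $\xi_jZ^j=1$ and $|Z|\leq1/(n-2)$.
\item[(ii)] Let $F$ be a finite dimensional $\G$-module and $1\leq q\leq n-2$. If $\zeta\in C_q(F)$ and $\partial\zeta=0$, then $\zeta\in\partial C_{q+1}(F)$.
\end{enumerate}
\end{lemm}
\Proof (i) The function $\Psi(s):=\int_0^sv/v'$ is smooth and even. So, for $x_0\in\mathbb{H}$, the function $\Psi(\mathrm{dist}(\cdot,x_0))$ is smooth on $\mathbb{H}$. Its Laplacian is $(v'\Psi')'/v'=1$. Its gradient has norm $v/v'\leq1/(n-2)$, because
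\[
v(s)\leq\int_0^s\sinh^{n-3}s'\cosh s'\,ds'=\frac{v'(s)}{n-2}.
\]
Set $\psi(z):=\Psi(\mathrm{dist}(E_0,U(z)))$ and $Z^j:=\xi_j\psi$. Then $\psi(zg)=\Psi(\mathrm{dist}(gE_0,U(z)))$. The curves $s\mapsto e^{su_j}E_0$ are constant for $u_j\in\mathfrak{k}$, and are mutually orthogonal unit speed geodesics for $u_j\in\mathfrak{b}$. Hence $\xi_jZ^j$ and $|Z|$ are the Laplacian and the norm of the gradient just computed.

(ii) The map $U$ is a submersion, so $\cP_0:=U^{-1}(E_0)$ is a $\K$-invariant submanifold. Moreover $(y,g)\mapsto yg$ identifies $\cP_0\times_\K\G$ with $\cP$. By (\ref{hat}), the elements of $C_q(F)$ thus correspond bijectively to the smooth families $(\theta_y)_{y\in\cP_0}$ of $F$-valued $(r-q)$-forms on $\G$ such that
\begin{equation}\label{compat}
\theta_{y\kk}=\kk^{-1}\,\ell_\kk^*\theta_y,\qquad\forall\kk\in\K ,
\end{equation}
where $\ell_\kk$ is the left translation. Under this correspondence $\partial$ becomes $\pm d$.

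Every element of $\G$ is uniquely $\kk e^X$ with $X\in\mathfrak{b}$. The maps $h_s(\kk e^X):=\kk e^{sX}$, $0\leq s\leq1$, retract $\G$ onto $\K$ and commute with each $\ell_\kk$. So the associated homotopy operator $I$ preserves (\ref{compat}) and the smooth dependence on $y$. It satisfies $\theta=dI\theta+Id\theta+h_0^*\theta$. If $q\leq n-2$, the degree $r-q$ exceeds $\dim\K=r-n+1$, and $h_0^*\theta=0$. A closed family is therefore the differential of the family $(I\theta_y)$.\cqfd

\section{Consequences of the equations}\label{secMain}

\subsection{The Riemannian case}\label{parRiem}

For comparison we first record the Euclidean statement. The direct implication is the argument of \cite[Theorem 6.1]{HV}, carried out on the group instead of the fiber.

\begin{prop}
In Euclidean signature, a vertically complete Cartan coframe belongs to a solution if and only if it is vacuum.
\end{prop}
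\Proof Relation (\ref{divergence}) holds in this signature too. Integrating it over the compact group $\G$ gives $\cE(z)=0$. Conversely, if $\cE=0$, then $(\mu,\nu)=(0,\nu_0)$ solves (\ref{system}).\cqfd

\subsection{The relativistic case}

\begin{theo}\label{theoRigid}
Let $(\eta,\varpi)$ be a vertically complete solution in Lorentzian signature, with $n\geq4$.
\begin{enumerate}
\item[(i)] Let $z\in\cP$ and $w\in\{0,1,2\}$. If $\liminf_{t\to\infty}e^{-wt}M(z,t)=0$, then $\cE_{w'}$ vanishes on the leaf of $z$ for all $w'\geq w$.
\item[(ii)] Assume that the leaves of the points $z$ such that $\liminf_{t\to\infty}e^{-t}M(z,t)=0$ have a dense union. Then $\eta$ is Einstein, and its cosmological constant satisfies
\begin{equation}\label{boundLambda}
|\Lambda|\leq\frac{n-2}{2\sqrt n}\ \liminf_{t\to\infty}M(z,t),\qquad\forall z\in\cP .
\end{equation}
In particular $\eta$ is vacuum if, in addition, this lower limit vanishes at a single point.
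\end{enumerate}
\end{theo}
\Proof Assertion (i) follows from (\ref{est1}) and the equivariance of $\cE_{w'}$. Under the hypothesis of (ii), $\cE_1$ and $\cE_2$ vanish on a dense set, hence everywhere. So $\cE=2\Lambda\alpha$ for a function $\Lambda$, and Lemma \ref{lemAlg}(iii) applies. Lastly (\ref{boundLambda}) follows from (\ref{est2}).\cqfd

\begin{theo}\label{theoExist}
Let $\eta$ be a vertically complete Cartan coframe in Lorentzian signature, with $n\geq4$. Assume either that $\eta$ is vacuum or that its space of leaves is Hausdorff. Then there exists $\varpi$ such that $(\eta,\varpi)$ is a solution and
\[
|\mu|\leq\frac{1}{n-2}\,|\cE|\qquad\hbox{everywhere on }\cP .
\]
This applies to the bundle of oriented and time-oriented orthonormal frames of any connected, oriented and time-oriented Lorentzian manifold, with any metric connection.
\end{theo}
\Proof If $\eta$ is vacuum we take $(\mu,\nu)=(0,\nu_0)$. Otherwise let $Z$ be given by Lemma \ref{lemSolve}(i) and set $\mu^j:=Z^j\cE$. The bound on $\mu$ holds and, by (\ref{equiv}),
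\[
\partial\mu=(\xi_jZ^j)\,\cE+Z^j\,u_j\cdot\cE=\cE .
\]
Next, $\partial D\mu=D\cE=0$ by Lemma \ref{lemAlg}(ii). So Lemma \ref{lemSolve}(ii) provides $\nu_1\in C_2(\p^*)$ with $\partial\nu_1=D\mu$. Then $\nu:=\nu_0+\nu_1$ solves the second equation of (\ref{system}).\cqfd

\begin{coro}\label{coroSharp}
Let $\eta$ be a vertically complete Cartan coframe with a Hausdorff space of leaves.
\begin{enumerate}
\item[(i)] Suppose that $\cE(z)\neq0$, and let $w$ be the largest weight such that $\cE_w(z)\neq0$. Then every solution $(\eta,\varpi)$ satisfies $\liminf e^{-wt}M(z,t)>0$, while the solution of Theorem \ref{theoExist} satisfies $|\mu(zg)|=O(e^{w|g|})$.
\item[(ii)] The coframe $\eta$ is Einstein if and only if it belongs to a solution with $\mu$ bounded. The minimum of $\sup_\cP|\mu|$ over these solutions is then $\frac{2\sqrt n}{n-2}|\Lambda|$.
\end{enumerate}
\end{coro}
\Proof Combine the two theorems. For (i), use $|\cE(zg)|\leq e^{w|g|}|\cE(z)|$ (Lemma \ref{lemWeight}). For (ii), use $|\cE|=2\sqrt n|\Lambda|$.\cqfd

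\subsection{Global results}

We now replace the conditions along the leaves by a single condition on $\cP$. The recurrence argument in Step 3 below is the one used in dynamical proofs of Borel's density theorem (compare \cite{Furstenberg}).

\begin{theo}\label{theoGlobal}
Let $(\eta,\varpi)$ be a vertically complete solution in Lorentzian signature. Assume that $(|\mu|-m)_+$ is integrable on $\cP$ for some constant $m\geq0$.
\begin{enumerate}
\item[(i)] Then $\eta$ is Einstein and $|\Lambda|\leq\frac{n-2}{2\sqrt n}\,m$.
\item[(ii)] If $\cP$ has finite volume, then $\Omega=0$. In particular every solution on a compact manifold is flat.
\item[(iii)] If $(|\nu|-m')_+$ is also integrable for some $m'$, then the sectional curvature is constant.
\end{enumerate}
\end{theo}
\Proof \textbf{Step 1} --- Set $f:=(|\mu|-m)_+$ and $f_t(z):=v(t)^{-1}\int_{B_t}f(zg)\,dg$. Then $M(z,t)\leq m+f_t(z)$, and $\|f_t\|_{L^1}=\|f\|_{L^1}$ because $\G$ preserves the volume. Integrate (\ref{est1}) over a compact subset of $\cP$ and let $t\to\infty$. This gives $\cE_1=\cE_2=0$, so $\eta$ is Einstein by Lemma \ref{lemAlg}(iii). If $\cP$ has infinite volume, then $\inf f_t=0$. So (\ref{est2}) gives $2\sqrt n|\Lambda|\leq\lambda(t)m$ for all $t\geq2$, which proves (i) in this case.

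\noindent\textbf{Step 2} --- If $\cP$ has finite volume, the functions $Z^j:=\mu{_c}^{jc}$ are integrable, and $\xi_jZ^j=2n\Lambda$ by (\ref{system}). Choose $\chi\in\mathcal{C}^\infty_c(\G)$ with integral 1. Then
\[
2n\Lambda=-\int_\G(u_j\chi)(g)\,Z^j(zg)\,dg,\qquad\forall z\in\cP .
\]
The integral over $\cP$ of the right hand side is $-\int_\G u_j\chi\,dg\int_\cP Z^j\vol=0$. Hence $\Lambda=0$, and (i) is proved.

\noindent\textbf{Step 3} --- By (\ref{defE}), $\sigma$ is the Riemann tensor, seen in $\g\otimes\g^*$, plus a multiple of the identity. Since $\eta$ is Einstein, the component $\sigma_2$ of boost weight 2 is the Weyl tensor. To prove (ii) and (iii) it is thus enough to show that $\sigma_2=0$.

Assume that the volume is finite. By Poincar\'e's recurrence theorem, for almost every $z$, the tensor $\sigma_2(ze^{-su_*})=e^{su_*}\sigma_2(z)$ stays bounded along some sequence $s\to+\infty$. With the notation of Lemma \ref{lemWeight}, this forces $\pi_2\sigma(z)=0$. By continuity this holds everywhere. Applying it at the points $z\kk^{-1}$ we get $\pi_2(\kk\sigma(z))=0$ for all $\kk\in\K$, hence $\sigma_2=0$. This proves (ii).

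\noindent\textbf{Step 4} --- Since $T=0$, all the $\xi_A$ are divergence free, and the coefficient of $\omega^i$ in $(D\mu)^k$ is $\xi_b\mu{_i}^{kb}+u^a_{ib}\mu{_a}^{kb}$. So the equation $\sigma=\partial\nu-D\mu$ expresses $\sigma$ as a linear combination, with constant coefficients, of the components of $\mu$ and $\nu$ and of their derivatives along the $\xi_A$. Hence
\[
\Big|\int_\cP\phi\,\sigma\,\vol\Big|\leq C\int_\cP(|\mu|+|\nu|)(|\phi|+|d\phi|)\,\vol,\qquad\forall\phi\in\mathcal{C}^\infty_c(\cP).
\]
Apply this to $\phi_g(z):=\phi(zg^{-1})$. The operator norm of $\Ad_g$ on $\p$ is $e^{|g|}$, so $|d\phi_g|(zg)\leq e^{|g|}|d\phi|(z)$. Under the hypothesis of (iii), $|\mu|+|\nu|\in L^1+L^\infty$, so the right hand side is $O(e^{|g|})$. The left hand side equals $|g^{-1}\int\phi\,\sigma\,\vol|$. By Lemma \ref{lemWeight}(iii), $\int\phi\,\sigma_2\,\vol=0$. As $\phi$ is arbitrary, $\sigma_2=0$.\cqfd

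\begin{coro}\label{coroVac}
Let $1\leq q<\infty$. For a vertically complete Cartan coframe $\eta$ in Lorentzian signature, the following are equivalent:
\begin{enumerate}
\item[(a)] $\eta$ is vacuum;
\item[(b)] $\eta$ belongs to a solution with $\mu\in L^q(\cP)$;
\item[(c)] $\eta$ belongs to a solution such that $\{|\mu|\geq m\}$ is compact for all $m>0$.
\end{enumerate}
\end{coro}
\Proof If (a) holds we can take $\mu=0$. If (b) or (c) holds, Theorem \ref{theoGlobal}(i) applies for every $m>0$.\cqfd

\subsection{Examples and discussion}

In this paragraph $n=4$. The three weights all occur, and the first two examples satisfy the completeness hypothesis of \cite[Theorem 6.1]{HV}.

\begin{itemize}
\item \emph{Weight 0.} Let $\mathfrak{L}=Spin_0(1,4)$ act on $\V\oplus\R$, preserving $\mathsf{h}(X,X)+s^2$. The stabilizer of $(0,1)$ is $\G$. The Lie algebra of $\mathfrak{L}$ is $\V\oplus\g$, with a bracket which differs from that of $\p$ only on $\V\times\V$. So the Maurer--Cartan form of $\mathfrak{L}$ is a complete Cartan coframe. It is Einstein with $\Lambda\neq0$, and $\mathcal{X}$ is the de Sitter space. It belongs to a solution with $\mu$ bounded.
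\item \emph{Weight 1.} On $\mathcal{X}=\R\times SU(2)$, with the metric $-dt^2+g_{S^3}$, take a left invariant orthonormal coframe $e$. On $\cP=\mathcal{X}\times\G$ set $\eta=(g^{-1}e,g^{-1}dg)$. Along a path of finite length $g$ stays bounded, and then so does the point of $\mathcal{X}$. So $\eta$ is complete. The curvature vanishes and the torsion is totally skew and non-zero, so $\cE=\cE_1\neq0$. We get a complete solution with $M(z,t)=O(e^t)$, whose connection has torsion and whose metric is not Einstein.
\item \emph{Weight 2.} The same metric with its Levi-Civita connection has $\cE_2\neq0$.
\end{itemize}

Thus a bounded $\mu$ acts exactly as a cosmological constant. A dust source has $\cE_2\neq0$, so it appears only at the growth rate at which every source is allowed. Theorem \ref{theoGlobal}(iii) shows that the hypotheses should bear on $\mu$ alone: asking that all of $\varpi$ be bounded would exclude every metric with a non-zero Weyl tensor.

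Our last example shows that the Hausdorff hypothesis of Theorem \ref{theoExist} cannot be replaced by the absence of relatively compact leaves.

\begin{prop}\label{propCounter}
There exists a complete Einstein Cartan coframe on a 10-dimensional manifold which has no relatively compact leaf and belongs to no solution.
\end{prop}
\Proof Let $\mathcal{N}$ be the future light cone of $\V\oplus\R$, without its vertex, and fix $x_0\in\mathcal{N}$. The stabilizer of $x_0$ in $\mathfrak{L}$ is the unimodular group $\mathfrak{H}\simeq Spin(3)\ltimes\R^3$, in which $\Gamma:=\mathbb{Z}^3$ is a cocompact lattice. The Maurer--Cartan form descends to a complete Einstein coframe on $\cP:=\Gamma\backslash\mathfrak{L}$, with $\Lambda\neq0$. The map $\Gamma l\mapsto l^{-1}x_0$ sends each leaf onto a $\G$-orbit in $\mathcal{N}$. These orbits are unbounded, so no leaf is relatively compact.

Assume that a solution exists. Then $Z^j:=\mu{_c}^{jc}/(8\Lambda)$ satisfies $\xi_jZ^j=1$. Using the invariant probability measure of $\Gamma\backslash\mathfrak{H}$, define a smooth map $\overline Z:\mathcal{N}\to\g$ by
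\[
\overline Z(l^{-1}x_0):=\int_{\Gamma\backslash\mathfrak{H}}Z^j(\Gamma hl)\,u_j\,dh .
\]
For each $x\in\mathcal{N}$, the functions $Y^j(g):=\overline Z{}^j(g^{-1}x)$ satisfy $u_jY^j=1$ on $\G$. We apply (\ref{flux}) with $x=(\varepsilon E_0,\varepsilon)$ and $\cosh s=1/\varepsilon$, where $0<\varepsilon<1$. The point $x$ is fixed by $\K$, and
\[
e^{-su_*}x=x_\varepsilon:=\big(E_0-\sqrt{1-\varepsilon^2}\,E_1,\ \varepsilon\big).
\]
We obtain
\[
\frac{v(s)}{v'(s)}=\int_\K\big\langle\overline Z(\kk^{-1}x_\varepsilon),\Ad_{\kk^{-1}}u_*\big\rangle\,d\kk .
\]
The right hand side extends smoothly to $-1<\varepsilon<1$, since $\varepsilon\mapsto x_\varepsilon$ extends to a smooth curve in $\mathcal{N}$. The left hand side is
\[
\frac{\sinh s\cosh s-s}{2\sinh^2s}=\frac1{2\sqrt{1-\varepsilon^2}}-\frac{\varepsilon^2}{2(1-\varepsilon^2)}\,\log\frac{1+\sqrt{1-\varepsilon^2}}{\varepsilon},
\]
whose second derivative is unbounded as $\varepsilon\to0$. This is a contradiction.\cqfd

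\section{Gauge invariances}\label{secGauge}

Since $\partial^2=0$ and $D\partial=\partial D$, the system (\ref{system}) is invariant by the transformations
\begin{equation}\label{gauge}
(\mu,\nu)\longmapsto(\mu+\partial\zeta,\ \nu+D\zeta+\partial\zeta'),\qquad\zeta\in C_2(\mathbb{F}),\quad\zeta'\in C_3(\p^*).
\end{equation}

\begin{prop}
Let $\eta$ be a vertically complete Cartan coframe in Lorentzian signature, with a Hausdorff space of leaves. Then any two solutions $(\eta,\varpi)$ and $(\eta,\varpi')$ are related by a transformation (\ref{gauge}).
\end{prop}
\Proof We have $\partial(\mu'-\mu)=0$, so $\mu'-\mu=\partial\zeta$ by Lemma \ref{lemSolve}(ii). Then $\partial(\nu'-\nu-D\zeta)=0$. The same lemma, with $q=2\leq n-2$, provides $\zeta'$.\cqfd

Together with Theorem \ref{theoExist}, this describes all the vertically complete solutions with a Hausdorff space-time. Modulo (\ref{gauge}), they are in bijection with the vertically complete Cartan coframes having a Hausdorff space of leaves. The field equations on such a space-time therefore come entirely from the growth condition imposed on $\mu$.

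\section{Annex}

\subsection{Boost weights}\label{parWeights}

A \emph{tensor module} is a submodule of a direct sum of tensor products of $\V$, $\g$ and their duals. On such a module $\K$ acts by isometries of the auxiliary Euclidean structure and $\mathfrak{b}$ acts by symmetric operators. So the orthogonal complement of a submodule is a submodule, and the spaces $F_w$ are mutually orthogonal.

We recall the classical decompositions into modules which are irreducible under the full group $O(1,n-1)$:
\[
\V\otimes\V^*\simeq\R\oplus\Lambda^2\V\oplus S^2_0\V,\qquad\V\otimes\g^*\simeq\V\oplus\Lambda^3\V\oplus\mathbb{Y}.
\]
Here $\mathbb{Y}$ consists of the trace-free tensors with no totally skew part. The module $\mathbb{W}$ of Weyl tensors is irreducible as well. The group $O(1,n-1)$ is generated by its identity component, by $-1$ and by the reflection along $E_{n-1}$, and the last two commute with $u_*$. So in each of these modules all the $\G$-irreducible summands have the same boost weight.

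The largest eigenvalue of $u_*$ is 1 on $\V$, $\Lambda^2\V$ and $\Lambda^3\V$ (for the last one we use $n\geq4$). These three modules thus have weight 1. The modules $S^2_0\V$, $\mathbb{Y}$ and $\mathbb{W}$ lie in tensor products of two of them, so their weight is at most 2. It is equal to 2 because, with $X=E_0+E_1$, they contain respectively
\[
X\otimes X,\qquad X\otimes(X\wedge E_2),\qquad(X\wedge E_2)^{\otimes2}-(X\wedge E_3)^{\otimes2}.
\]

\begin{lemm}\label{lemWeight}
Let $F$ be a tensor module and let $\pi_w$ be the orthogonal projection of $F$ onto $F_w\cap\ker(u_*-w)$. There is $\kappa>0$ such that, for all $y\in F$:
\begin{enumerate}
\item[(i)] $|gy_w|\leq e^{w|g|}|y_w|$ for all $g\in\G$;
\item[(ii)] if $\pi_w(\kk y)=0$ for all $\kk\in\K$, then $y_w=0$;
\item[(iii)] $\int_{B_t}|g^{-1}y|\,dg\geq\kappa\,e^{wt}v(t)\,|y_w|$ for all $t\geq1$.
\end{enumerate}
\end{lemm}
\Proof Assertion (i) follows from $g=\kk'e^{|g|u_*}\kk$.

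For (ii), let $\G=\K\mathfrak{A}\mathfrak{N}$ be the Iwasawa decomposition in which $\mathfrak{A}=e^{\R u_*}$ and the Lie algebra of $\mathfrak{N}$ raises the eigenvalues of $u_*$. The image $F^+$ of $\pi_w$ is stable by $\mathfrak{A}\mathfrak{N}$. So the span of $\K F^+$ is a submodule. It meets every irreducible submodule of $F_w$ non-trivially, hence equals $F_w$. The hypothesis says that $y$ is orthogonal to $\K F^+$, so $y_w=0$.

By (ii), $y\mapsto\int_\K|\pi_w(\kk y)|\,d\kk$ is a norm on $F_w$. Since $|\kk'e^{su_*}\kk y|\geq e^{ws}|\pi_w(\kk y)|$, the mean of $|gy|$ over $\{|g|=s\}$ is at least $\kappa'e^{ws}|y_w|$, with $\kappa'>0$. We integrate over $t-1\leq s\leq t$, a shell which carries at least a fixed fraction of the measure of $B_t$. As $g\mapsto g^{-1}$ preserves $B_t$ and the measure, (iii) follows.\cqfd

\subsection{Vector fields with constant divergence}

The next lemma is the usual flux computation which gives the isoperimetric constant $n-2$ of $\mathbb{H}$ (see \cite{Yau}).

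\begin{lemm}\label{lemFlux}
Let $Y^j$ be smooth functions on $\G$, with values in a Euclidean space, such that $u_jY^j=y$ is constant. Then, for all $s,t>0$,
\begin{equation}\label{flux}
v(s)\,y=v'(s)\int_{\K\times\K}Y^j(\kk'e^{su_*}\kk)\,\langle u_j,\Ad_{\kk^{-1}}u_*\rangle\,d\kk'\,d\kk
\end{equation}
and
\[
|y|\int_0^tv(s)\,ds\leq\int_{B_t}|Y(g)|\,dg .
\]
\end{lemm}
\Proof Since $\G$ is unimodular, $u_jY^j$ is the divergence of $Y^ju_j$ with respect to the Haar measure. For the left invariant metric defined by $\langle\cdot,\cdot\rangle$, the map $g\mapsto gE_0$ is a Riemannian submersion onto $\mathbb{H}$. So the gradient of the rapidity at $\kk'e^{su_*}\kk$ is the unit vector $\Ad_{\kk^{-1}}u_*$, and (\ref{flux}) is the divergence theorem on $B_s$. The inequality follows by taking norms and integrating over $s\in[0,t]$.\cqfd

\end{document}
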